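\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[colorlinks=true,citecolor=magenta,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lies}{\mathfrak{s}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rank}{\operatorname{rank}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[A gap theorem for isotropy actions]{A gap theorem for equivariant formality of isotropy actions on homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

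\begin{abstract}
We prove that the isotropy action on a homogeneous space $G/K$ of compact, connected Lie groups is either equivariantly formal or far from being so. In the second case the total Betti number of $G/K$ is at least $3/2$ times that of the fixed point set of a maximal torus of $K$, and at most three quarters of the cohomology of $G/K$ extends equivariantly. Both constants are optimal.
\end{abstract}

\maketitle

\section{Introduction}
Let a compact, connected Lie group $K$ with maximal torus $S$ act on a compact manifold $M$. The action is equivariantly formal if every real cohomology class of $M$ has an equivariant extension or, equivalently, if the inequality $\dim H^{\ast}(M^S) \leq \dim H^{\ast}(M)$ is an equality. For the \textit{isotropy action} of $K$ on a homogeneous space $G/K$, with $G$ compact and connected, this property was studied by Shiga \cite{shiga}. It was established for symmetric spaces by Goertsches \cite{goertsches}, for spaces defined by an automorphism by Goertsches and Noshari \cite{gn}, and for $\Z_2\oplus\Z_2$-symmetric spaces by Amann and Kollross \cite{ak}. The cases in which $K$ has rank one or corank one are treated in \cite{carlson, ch, fok}. Carlson and Fok \cite{cf} characterized the property for arbitrary pairs in terms of invariant theory and showed that it forces $G/K$ to be formal.

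All of these results decide whether the action is equivariantly formal. Here we ask by how much it can fail to be. The two descriptions above suggest the numbers
\begin{align*}
\rho(G,K) &= \frac{\dim H^{\ast}(G/K)}{\dim H^{\ast}((G/K)^S)}, &
\varepsilon(G,K) &= \frac{\dim \im\bigl(H^{\ast}_K(G/K) \to H^{\ast}(G/K)\bigr)}{\dim H^{\ast}(G/K)},
\end{align*}
each of which equals $1$ exactly in the equivariantly formal case. For general actions their analogues come arbitrarily close to $1$ without reaching it (Remark \ref{rem-general}). For isotropy actions there is a gap which depends neither on $G$ nor on $K$:

\begin{theorem}\label{thm-main}
Let $K \subseteq G$ be compact, connected Lie groups. If the isotropy action of $K$ on $G/K$ is not equivariantly formal, then
\begin{align*}
\rho(G,K) \geq \tfrac{3}{2} \qquad\text{and}\qquad \varepsilon(G,K) \leq \tfrac{3}{4}.
\end{align*}
The first bound is attained by $Sp(5)/SU(5)$, and the second by a circle subgroup of $SU(3)$.
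\end{theorem}

Thus, as soon as more than three quarters of the cohomology of $G/K$ extends equivariantly, all of it does. We also determine the pairs for which the first bound is attained. The finite group $N = N_G(S)/Z_G(S)$ acts on the Lie algebra $\lies$ of $S$. Let $N_0 \subseteq N$ be the subgroup generated by reflections. Then $\bar N = N/N_0$ acts linearly on a vector space $\bar\lies$ whose coordinates are basic invariants of $N_0$, see Section \ref{sub-groups}. By a \textit{rotation group} we mean a nontrivial finite cyclic group which rotates a plane and fixes a complementary subspace pointwise. A \textit{half-turn} is the generator of a rotation group of order two.

\begin{theorem}\label{thm-structure}
Let $K \subseteq G$ be compact, connected Lie groups.
\begin{enumerate}
\item We have $\rho(G,K) = 3/2$ if and only if $\bar N$ is generated by a half-turn of $\bar\lies$ and the restriction map $\R[\lieg]^G \to \R[\lies]^N$ is surjective.
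\item If $1 < \rho(G,K) < 2$, then $G/K$ is not formal, $\bar N$ is nontrivial, and every minimal nontrivial stabilizer of $\bar N$ on $\bar\lies$ is a rotation group of order $2$, $3$, $4$ or $6$.
\end{enumerate}
Moreover, $\rho$ assumes the value $2 - 2/|W|$ for every Weyl group $W$ of rank at least two.
\end{theorem}

We have not been able to decide whether $\rho$ assumes any other values between $3/2$ and $2$.

Background material is collected in Section \ref{sec-prelim}. In Section \ref{sec-koszul} we express $\rho$ and $\varepsilon$ through Koszul homology, normalized so as to be monotone in the ideal and semicontinuous. These two properties allow us to replace the invariants of $G$ by those of a stabilizer of $\bar N$. Section \ref{sec-finite} treats the resulting problem on finite linear groups. Its main step is a deformation that does not respect the group action and splits a single zero into nearly twice as many points as an orbit has. The theorems are deduced in Section \ref{sec-proof}. The classification of Lie groups is not used, but we rely on one consequence of the classification of spherical space forms.

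\section{Preliminaries}\label{sec-prelim}
\subsection{Equivariant formality}
Cohomology is taken with real coefficients. We use the following standard facts, for which we refer to \cite[Appendix C]{ggk} and \cite{hsiang}.

\begin{proposition}\label{prop-standard}
Let a compact, connected Lie group $K$ with maximal torus $S$ act on a compact manifold $M$.
\begin{enumerate}
\item The forgetful maps $H^{\ast}_K(M) \to H^{\ast}(M)$ and $H^{\ast}_S(M) \to H^{\ast}(M)$ have the same image.
\item The $\R[\lies]$-module $H^{\ast}_S(M)$ has rank $\dim H^{\ast}(M^S) \leq \dim H^{\ast}(M)$.
\item Equality holds in (2) if and only if the maps in (1) are surjective, that is, if and only if the action is equivariantly formal.
\end{enumerate}
\end{proposition}

\subsection{Fixed point sets of isotropy actions}
From now on $K \subseteq G$ are compact and connected, and we write $n = \rank G$, $m = \rank K$ and $c = n-m$. The group $N \subseteq GL(\lies)$ preserves the integral lattice of $S$ and contains the Weyl group $W(K)$. Since $Z_G(S)$ is the identity component of $N_G(S)$, the order of $N$ is the number of components of $N_G(S)$.

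\begin{proposition}[{\cite[Proposition 3.1]{gn}}]\label{prop-fixed}
We have
\begin{align*}
\dim H^{\ast}((G/K)^S) = 2^c\,|N|/|W(K)|.
\end{align*}
\end{proposition}

\subsection{Cohomology of homogeneous spaces}\label{sub-cartan}
Choose homogeneous generators of the polynomial ring $\R[\lieg]^G$ and let $f_1, \ldots, f_n$ be their restrictions to $\lies$. These are invariant under $N$, and their only common zero in $\lies\otimes\C$ is the origin. The Borel construction of the $S$-action on $G/K$ is the homotopy pullback of $BK \to BG \leftarrow BS$, so it has the following model.

\begin{proposition}[{\cite[Chapter XI]{ghv}, \cite[Chapters 2 and 3]{fot}}]\label{prop-model}
The homology of the Koszul complex of the elements $f_i\otimes 1 - 1\otimes f_i$ of $\R[\lies]^{W(K)}\otimes\R[\lies]$ is $H^{\ast}_S(G/K)$, as a module over the second factor. Evaluating the second factor at the origin yields Cartan's complex for $H^{\ast}(G/K)$ and induces the forgetful map.
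\end{proposition}

The space $G/K$ is formal, or equivalently $(G,K)$ is a Cartan pair, if and only if the ideal generated by $f_1, \ldots, f_n$ in $\R[\lies]^{W(K)}$ can be generated by $m$ elements, see \cite[Chapters II and XI]{ghv} and \cite{onishchik}.

\subsection{Finite linear groups}\label{sub-groups}
Let $\Gamma$ be a finite group of linear automorphisms of a real vector space $E$. We call $\Gamma$ \textit{small} if it contains no reflection. In general, let $\Gamma_0$ be the normal subgroup generated by the reflections. By Chevalley's theorem, $\R[E]^{\Gamma_0}$ is a polynomial ring over which $\R[E]$ is free. Choose a graded, $\Gamma$-stable space of algebraically independent generators, and let $\bar E$ be its dual. Then $\R[E]^{\Gamma_0} = \R[\bar E]$, and $\bar\Gamma = \Gamma/\Gamma_0$ acts linearly on $\bar E$. If $\Gamma$ preserves a lattice, the construction can be carried out over $\mathbb{Q}$.

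The action of $\bar\Gamma$ is faithful and small. Indeed, suppose that $\gamma \in \Gamma$ fixes a hyperplane of $\bar E\otimes\C$ pointwise. The preimage of this hyperplane is a hypersurface of $E\otimes\C$ covered by the fixed spaces of the elements of $\Gamma_0\gamma$. One of these elements is therefore a reflection or the identity, and so $\gamma \in \Gamma_0$.

Finally, the classification of spherical space forms has the following well-known consequence.

\begin{theorem}[{\cite[Chapter 7]{wolf}}]\label{thm-wolf}
A finite group which acts linearly on a real vector space of even dimension, and freely away from the origin, preserves a complex structure.
\end{theorem}

\section{Koszul homology of isotropy actions}\label{sec-koszul}
Let $V$ be a complex vector space of dimension $m$, and let $f = (f_1, \ldots, f_n)$ be any polynomials on $V$ with finitely many common zeros. Their total Koszul homology $H(f)$ is a $\C[V]$-module of finite length, and hence the direct sum of its localizations $H(f)_x$. We put
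\begin{align*}
\lambda_x(f) = 2^{m-n}\dim H(f)_x, \qquad \lambda(f) = \sum_{x \in V}\lambda_x(f).
\end{align*}
We call $f$ a \textit{homogeneous system} if the origin is its only common zero and, for some positive weights on a set of linear coordinates, each $f_i$ is homogeneous of degree $d_i > 0$.

\begin{lemma}\label{lem-lambda}
\begin{enumerate}
\item The number $\lambda_x(f)$ depends only on the ideal $I$ generated by $f$ in the local ring $\C[V]_x$, and it does not increase when $I$ is enlarged.
\item If $I$ is generated by at most $m+1$ elements, then $\lambda_x(f)$ is the colength of $I$. For every $f$, we have $\lambda_x(f) \geq 1$ at each common zero $x$.
\item If $f$ is a homogeneous system and $\deg g_i < d_i$ for all $i$, then $f+g$ has finitely many common zeros and $\lambda(f) \geq \lambda(f+g)$.
\end{enumerate}
\end{lemma}
\begin{proof}
\begin{enumerate}
\item The Koszul complex of $(f_1, \ldots, f_n, p)$ is the mapping cone of multiplication by $p$ on that of $f$. Appending $p$ therefore at most doubles the dimension of the homology. It doubles the dimension exactly if $p \in I$, because $I$ annihilates $H(f)_x$.
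\item We may assume that $I$ is proper and $n = m+1$. Since $I$ has grade $m$, only $H_0$ and $H_1$ can be nonzero. They have the same length, because the Euler characteristic vanishes for $n > m$, see \cite[Sections 1.6 and 4.7]{bh}. The last claim follows by enlarging $I$ to the maximal ideal.
\item Filter the Koszul complex of $f+g$ by degree, giving the $i$-th exterior generator the degree $d_i$. The filtration is exhaustive and bounded below, and the associated graded complex is the Koszul complex of $f$. Hence $\dim H(f+g) \leq \dim H(f)$.\qedhere
\end{enumerate}
\end{proof}

To study the forgetful map we let the second argument vary. Let $\cK$ be the Koszul complex of the polynomials $f_i(x) - f_i(y)$ on $V\times V$, regarded as a complex of modules over the ring $R = \C[V]$ of polynomials in $y$. Its fiber $\cK(y)$ at a point $y \in V$ is the Koszul complex of $f - f(y)$. For a homogeneous system we put
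\begin{align*}
h(y) &= \dim H(\cK(y)) = 2^{n-m}\lambda(f-f(y)), \\
z(y) &= \dim\im\bigl(H(\cK) \to H(\cK(y))\bigr).
\end{align*}

\begin{lemma}\label{lem-family}
Let $f$ be a homogeneous system.
\begin{enumerate}
\item For generic $y$, the number $h(y)$ is the rank of $H(\cK)$ over $R$.
\item For every $y$ we have $h(y) \leq h(0)$ and $2z(0) \leq h(0) - h(y) + 2z(y)$.
\item If $h$ is constant on a linear subspace $F \subseteq V$, then the quotient of $\C[V\times F]$ by the polynomials $f_i(x)-f_i(y)$ is a finite free $\C[F]$-module.
\end{enumerate}
\end{lemma}
\begin{proof}
By the graded Nakayama lemma, $H(\cK)$ is finitely generated over $R$. Thus $\cK$, a bounded complex of graded free modules, is homotopy equivalent to a complex $L$ of graded free modules of finite total rank whose differential $D$ vanishes at the origin. The rank of $L$ is $h(0)$, and
\begin{align*}
h(y) = h(0) - 2\rank D(y).
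\end{align*}
This proves (1) and the first inequality in (2). Choose $z(0)$ homogeneous cycles of $L$ which are linearly independent at the origin. They are part of a basis of $L$, so they are linearly independent at $y$ as well. Their classes in $H(L(y))$ thus span a space of dimension at least $z(0) - \rank D(y)$, which is the second inequality. In (3), $D$ vanishes along $F$. Hence the homology of $\cK\otimes_R\C[F]$ is free, and the quotient in question is its zeroth homology.
\end{proof}

\begin{proposition}\label{prop-translation}
Let $V = \bar\lies\otimes\C$, and regard the polynomials $f_i$ of Section \ref{sub-cartan} as a homogeneous system of $\bar N$-invariants on $V$. Then
\begin{align*}
\rho(G,K) = \frac{\lambda(f)}{|\bar N|}, \qquad \varepsilon(G,K) = \frac{z(0)}{h(0)},
\end{align*}
and $h(y) = h(0)/\rho(G,K)$ for generic $y$.
\end{proposition}
\begin{proof}
We complexify throughout. As $W(K)$ is generated by reflections, it lies in $N_0$. The polynomial ring $\C[\lies]^{W(K)}$ is finite, hence free, over the polynomial ring $\C[\lies]^{N_0} = \C[V]$, and its rank is $l = |N_0|/|W(K)|$. The complex of Proposition \ref{prop-model} is therefore a direct sum of $l$ copies of $\cK\otimes_R\C[\lies]$, where $\C[\lies]$ is free over $R$. Consequently
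\begin{align*}
\dim H^{\ast}(G/K) = l\,h(0) = 2^c\,l\,\lambda(f),
\end{align*}
the image of the forgetful map has dimension $l\,z(0)$, and the rank of $H^{\ast}_S(G/K)$ is $l\,h(y)$ for generic $y$. By Proposition \ref{prop-fixed} we also have $\dim H^{\ast}((G/K)^S) = 2^c\,l\,|\bar N|$. The claims now follow from Proposition \ref{prop-standard}.
\end{proof}

For a finite group $\Gamma \subseteq GL(V)$, let $I_\Gamma$ be the ideal generated by the homogeneous invariants of positive degree, and put
\begin{align*}
\rho(\Gamma) = \lambda(I_\Gamma)/|\Gamma|.
\end{align*}
By the K\"unneth formula, adding a trivial summand to $V$ does not change this number. For a real representation it is defined by complexifying.

\begin{proposition}\label{prop-localization}
Let $f$ be a homogeneous system of $\Gamma$-invariants and let $y \in V$. Then
\begin{align*}
\frac{\lambda(f)}{|\Gamma|} \;\geq\; \frac{\lambda(f-f(y))}{|\Gamma|} \;=\; \sum_x \frac{\lambda_x(f-f(y))}{|\Gamma_x|} \;\geq\; \sum_x \rho(\Gamma_x),
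\end{align*}
where $x$ runs through representatives of the orbits on which $f(x) = f(y)$. The last inequality holds term by term. In particular, $\rho(\Gamma) \geq \rho(\Gamma_y) \geq 1$ for all $y$.
\end{proposition}
\begin{proof}
The first inequality is Lemma \ref{lem-lambda}(3), and the equality holds because $\lambda_x$ is constant along orbits. The polynomial $v \mapsto f_i(x+v) - f_i(x)$ is invariant under $\Gamma_x$ and has no constant term, so it lies in $I_{\Gamma_x}$. Now apply Lemma \ref{lem-lambda}(1). Taking for $f$ generators of the invariants gives $\rho(\Gamma) \geq \rho(\Gamma_y)$, and a point with trivial stabilizer shows that $\rho \geq 1$ for every group.
\end{proof}

Near a point whose stabilizer is a rotation group, everything can be computed.

\begin{proposition}\label{prop-rotation}
Let $C$ be a rotation group of order $k$, acting on the complexification $V$, and let $\n$ be the maximal ideal of the origin in $A = \C[V]^C$. Suppose that $g_1, \ldots, g_n \in \n$ have finitely many common zeros.
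\begin{enumerate}
\item If the $g_i$ do not span $\n/\n^2$, then $\lambda_0(g) \geq 2k$.
\item If they span $\n/\n^2$, then $\lambda_0(g) = 2k-1$. In particular, $\rho(C) = 2-1/k$. Moreover, form the complex $\cK$ for $g$ and localize the map $H(\cK) \to H(\cK(0))$ at the point $(0,0)$ of $V\times V$. Then the dimension of its image is $k/(2k-1)$ times that of its target.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose coordinates $a, b, t_1, \ldots, t_{m-2}$ such that a generator of $C$ multiplies $a$ and $b$ by mutually inverse roots of unity and fixes the $t_i$. With $u = a^k$, $v = b^k$ and $w = ab$ we have $A = P/(uv-w^k)$, where $P = \C[u,v,w,t_1,\ldots,t_{m-2}]$. The $m+1$ variables of $P$ form a basis of $\n/\n^2$. The decomposition into isotypic components reads $\C[V] = A\oplus B_1\oplus\ldots\oplus B_{k-1}$, where $B_j = Aa^j + Ab^{k-j}$ is the cokernel of the injective map
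\begin{align*}
\Phi_j = \begin{pmatrix} v & -w^{k-j} \\ -w^j & u \end{pmatrix} : P^2 \longrightarrow P^2.
\end{align*}
\begin{enumerate}
\item The $g_i$ lie in the image of an ideal $J \subseteq P$ of colength two which is generated by $m$ linear forms and the square of another one. By Lemma \ref{lem-lambda},
\begin{align*}
\lambda_0(g) \geq \dim \C[V]/J\C[V] = 2 + \sum_{j=1}^{k-1}\dim B_j/JB_j.
\end{align*}
The entries of $\Phi_j$ vanish at the origin, so $\Phi_j$ has rank at most two on the four-dimensional space $(P/J)^2$. Thus $\dim B_j/JB_j \geq 2$.

\item Locally the $g_i$ generate $\n$, so $\lambda_0(g) = \dim\C[V]/\n\C[V] = 1 + 2(k-1)$. The ideal of the diagonal in $A\otimes A$ has fiber $\n/\n^2$ at $(0,0)$. By Nakayama's lemma, it is generated near this point by the elements $g_i\otimes 1 - 1\otimes g_i$. Koszul complexes of two generating systems of an ideal become isomorphic after tensoring with exterior algebras with zero differential, an operation which does not affect the ratio in question. We may therefore take for $g$ the variables of $P$.

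Then $\cK$ represents the derived tensor product of $\C[V]$ and $R$ over $P$. It is thus homotopy equivalent to the direct sum of the complex $R \to R$ with zero differential and the complexes $R^2 \to R^2$ with differentials
\begin{align*}
\Phi_j = \begin{pmatrix} b^{k-j} \\ -a^j \end{pmatrix}\begin{pmatrix} b^j & -a^{k-j}\end{pmatrix}.
\end{align*}
The kernel of this matrix is generated by $(a^{k-j}, b^j)$, which vanishes at the origin. So the target has dimension $2+4(k-1)$, and the image has dimension $2+2(k-1)$.\qedhere
\end{enumerate}
\end{proof}

The next two examples show that the constants in Theorem \ref{thm-main} cannot be improved.

\begin{example}\label{ex-sp}
For $SU(5) \subseteq Sp(5)$ we have $\lies = \{x \in \R^5 \mid \sum x_i = 0\}$, and the invariants of $W(K) = S_5$ are generated by the elementary symmetric polynomials $e_2, \ldots, e_5$. Up to sign, the $f_i$ are the nonconstant coefficients of
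\begin{align*}
\prod_{i=1}^5(1-x_i^2t^2) = (1+e_2t^2+e_4t^4)^2 - (e_3t^3+e_5t^5)^2.
\end{align*}
They generate $\R[e_2, e_4, e_3^2, e_3e_5, e_5^2]$, which is the ring of invariants of $S_5\times\{\pm 1\}$. The latter group is induced by the Weyl group of $Sp(5)$, so it equals $N$. Its reflections are the transpositions, and $\bar N$ is generated by the half-turn changing the signs of $e_3$ and $e_5$. Hence $\lambda(f) = 3$ and $\rho(Sp(5), SU(5)) = 3/2$.
\end{example}

\begin{example}\label{ex-su}
Let $S \subseteq SU(3)$ be the circle with weights $(1,2,-3)$, cf.\ \cite{shiga} and \cite[Example 3.7]{gn}. Here $N$ is trivial and, up to constants, $f = (x^2, x^3)$. The complex $\cK$ is equivalent to multiplication by $y^2(x-y)$ on $\C[x,y]/(x^2-y^2)$, a free $\C[y]$-module with basis $1, x$. The kernel is generated over $\C[y]$ by $x+y$. Thus $h(0) = 4$ and $z(0) = 3$, so that $\varepsilon(SU(3), S) = 3/4$ and $\rho(SU(3),S) = 2$.
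\end{example}

\begin{remark}\label{rem-general}
In Example \ref{ex-su} the fixed point set is a circle in a $7$-manifold. Let $S$ act on $S^6$ by the suspension of the normal representation, and form the equivariant connected sum of $SU(3)/S$ with $j$ copies of $S^1\times S^6$. The result has total Betti number $4+2j$, while its fixed point set has total Betti number $2+2j$. So there is no gap for arbitrary circle actions on closed manifolds.
\end{remark}

\section{The case of finite linear groups}\label{sec-finite}
In this section $\Gamma \subseteq GL(E)$ is a finite group, $E$ is a real vector space, and $V = E\otimes\C$ carries the standard grading. We begin with a family of examples.

\begin{example}\label{ex-alternating}
Let $W$ be a finite real reflection group and $W^+$ its subgroup of elements of determinant one. The invariants of $W^+$ are generated by those of $W$ together with the product $\Delta$ of the positive roots. The algebra $\C[V]/I_W$ has dimension $|W|$, and $\Delta$ spans its top degree. So $I_{W^+}$ has $m+1$ generators and colength $|W|-1$, and Lemma \ref{lem-lambda}(2) gives
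\begin{align*}
\rho(W^+) = 2 - 2/|W|.
\end{align*}
\end{example}

Deforming the invariants by constants splits the origin into one orbit, which only yields $\rho(\Gamma) \geq 1$. We do better by translating several orbits so that they pass through a common point.

\begin{proposition}\label{prop-wedge}
Let $U_1\oplus\ldots\oplus U_l \subseteq V$ be a direct sum of subrepresentations, on each of which $\Gamma$ acts faithfully. Then $\lambda(I_\Gamma) \geq l(|\Gamma|-1)+1$.
\end{proposition}
\begin{remark}
The construction is modeled on Hartshorne's deformation of monomial ideals to reduced schemes \cite{hartshorneHilbert}. For ideals with at most $m+1$ generators, $\lambda$ is a colength, and $\rho(\Gamma)$ is then the expression by which Watanabe and Yoshida \cite{wy} compute the Hilbert--Kunz multiplicity of a quotient singularity. The value $2-1/k$ of Proposition \ref{prop-rotation} is familiar from that setting. In general $\lambda$ involves all of the Koszul homology, and for this reason we need actual deformations.
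\end{remark}
\begin{proof}
Choose a complement of $U_1\oplus\ldots\oplus U_l$, and write $x_j$ for the component of $x \in V$ in $U_j$. Pick $u_j \in U_j$ with trivial stabilizer and let $Z_j = \Gamma u_j - u_j \subseteq U_j$. The sets $Z_j$ have $|\Gamma|$ elements each and pairwise meet exactly in the origin. For a homogeneous invariant $f$ of positive degree, put
\begin{align}\label{eq-deformation}
\tilde f(x) = f(x) + \sum_{j=1}^l\bigl(f(x_j+u_j) - f(x_j) - f(u_j)\bigr).
\end{align}
The $j$-th summand has smaller degree than $f$ and vanishes where $x_j = 0$. For $x = \gamma u_j - u_j$ we therefore obtain
\begin{align*}
\tilde f(x) = f(x) + f(\gamma u_j) - f(x) - f(u_j) = 0.
\end{align*}
Apply this to homogeneous generators of the invariants. The deformed system vanishes on $Z_1\cup\ldots\cup Z_l$, and the claim follows from parts (2) and (3) of Lemma \ref{lem-lambda}.
\end{proof}

\begin{proposition}\label{prop-free}
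Suppose that $\Gamma$ is nontrivial and acts freely on $E\setminus\{0\}$. If $\dim E = 2$, then $\Gamma$ is a rotation group and $\rho(\Gamma) = 2-1/|\Gamma|$. If $\dim E \geq 3$, then $\rho(\Gamma) \geq 2$.
\end{proposition}
\begin{proof}
The first case is contained in Proposition \ref{prop-rotation}, so let $\dim E \geq 3$. No nontrivial element of $\Gamma$ has the eigenvalue $1$. Hence $\Gamma$ acts freely on $V\setminus\{0\}$, and faithfully on every nonzero subrepresentation. If $V$ is a direct sum of at least three nonzero subrepresentations, then Proposition \ref{prop-wedge} gives $\lambda(I_\Gamma) \geq 3|\Gamma|-2 \geq 2|\Gamma|$. This covers odd $\dim E$, for then $\Gamma = \{\pm 1\}$.

By Theorem \ref{thm-wolf}, the remaining case is that of a sum $V = U_1\oplus U_2$ of two complex conjugate irreducible representations, of dimension at least two. The proof of Proposition \ref{prop-wedge} provides $2|\Gamma|-1$ common zeros, and we shall add one more. By Schur's lemma, the invariant bilinear forms on $U_1\times U_2$ are the multiples of a single form. Choose nonzero vectors $p \in U_1$ and $q \in U_2$ on which this form vanishes, fix $\gamma \neq 1$, and take
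\begin{align*}
u_1 = (\gamma-1)^{-1}p, \qquad u_2 = (\gamma-1)^{-1}q.
\end{align*}
Then $p \in Z_1$ and $q \in Z_2$, and \eqref{eq-deformation} gives
\begin{align*}
\tilde f(p+q) = f(p+q) - f(p) - f(q).
\end{align*}
There are no invariants of degree one. If $\deg f = 2$, then the right side is an invariant bilinear form evaluated at $(p,q)$, so it is zero. If $\deg f \geq 3$, we subtract from $\tilde f$ the quadratic polynomial $\tilde f(p+q)\,\ell_1(x_1)\ell_2(x_2)$, where the $\ell_j$ are linear forms with $\ell_1(p) = \ell_2(q) = 1$. This changes neither the leading term nor the values on $Z_1\cup Z_2$. The resulting system vanishes at the $2|\Gamma|$ points of $Z_1\cup Z_2\cup\{p+q\}$, whence $\lambda(I_\Gamma) \geq 2|\Gamma|$.
\end{proof}

\begin{corollary}\label{cor-gap}
If $\Gamma$ is small and nontrivial, then $\rho(\Gamma) \geq 3/2$. If moreover $\rho(\Gamma) < 2$, then every minimal nontrivial stabilizer of $\Gamma$ on $E$ is a rotation group.
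\end{corollary}
\begin{proof}
The stabilizer of the origin is nontrivial, so minimal nontrivial stabilizers exist. Let $\Gamma_y$ be one of them, and let $E'$ be the $\Gamma_y$-stable complement of its fixed space. For $0 \neq v \in E'$ and small $\delta > 0$, the stabilizer of $y+\delta v$ is $\Gamma_y\cap\Gamma_v$. This is a proper subgroup of $\Gamma_y$ and therefore trivial. Thus $\Gamma_y$ acts freely on $E'\setminus\{0\}$, and $\dim E' \geq 2$ because $\Gamma$ is small. Since $\rho(\Gamma) \geq \rho(\Gamma_y)$ by Proposition \ref{prop-localization}, both claims follow from Proposition \ref{prop-free}.
\end{proof}

It remains to understand equality. We apply Hartshorne's connectedness theorem to a union of graphs, an idea which we take from Dufresne's work on separating invariants \cite{dufresne}.

\begin{proposition}\label{prop-equality}
A small group $\Gamma$ satisfies $\rho(\Gamma) = 3/2$ if and only if it is generated by a half-turn.
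\end{proposition}
\begin{proof}
One direction is Proposition \ref{prop-rotation}. For the other we use induction on $\dim E$, and may assume that $E^\Gamma = 0$. The stabilizer of a nonzero vector $y \in V$ is small, fixes a nonzero vector of $E$, and satisfies $\rho(\Gamma_y) \leq 3/2$. By Corollary \ref{cor-gap} and the induction hypothesis, it is trivial or generated by a half-turn. If all these stabilizers are trivial, Proposition \ref{prop-free} finishes the proof. Suppose instead that $\Gamma$ contains a half-turn $r$ whose fixed space $F \subseteq V$ is nonzero. Then $\dim E \geq 3$ and $\Gamma \neq \langle r\rangle$, and we derive a contradiction.

First let $\dim E \geq 4$, and let $f$ consist of homogeneous generators of the invariants. Every nonzero $y \in F$ has stabilizer $\langle r\rangle$, so Proposition \ref{prop-localization} gives
\begin{align*}
\tfrac32|\Gamma| = \lambda(f) \geq \lambda(f-f(y)) \geq \tfrac32|\Gamma|.
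\end{align*}
Thus $h$ is constant on $F$. By Lemma \ref{lem-family}(3), the graded ring $\C[V\times F]/(f_i(x)-f_i(y))$ is Cohen--Macaulay of dimension $\dim F \geq 2$. According to \cite{hartshorneConnected}, its spectrum remains connected after the origin is removed. However, this spectrum is the union of the linear spaces $\{(\gamma y, y) \mid y \in F\}$ with $\gamma \in \Gamma/\langle r\rangle$. There are at least two of them, and any two meet only in the origin.

Now let $\dim E = 3$. Every nontrivial element of $\Gamma^+ = \Gamma\cap SL(E)$ has an axis and is thus a half-turn. So $\Gamma^+$ is either $\langle r\rangle$ or a Klein four-group. If $\Gamma = \Gamma^+$, then $\Gamma = W^+$ for the reflection group $W$ of type $A_1\times A_1\times A_1$, and $\rho(\Gamma) = 7/4$ by Example \ref{ex-alternating}.

Otherwise, each $\gamma \in \Gamma\setminus\Gamma^+$ has eigenvalues $-1, \zeta, \bar\zeta$, where $\zeta^4 = 1$ because $\gamma^2 \in \Gamma^+$. If $\zeta = 1$, then $\gamma$ is a reflection, and if $\zeta = -1$, then $\gamma r = -r$ is one. Hence $\zeta = \pm i$. In particular $-1 \notin \Gamma$, so that $\gamma \mapsto \det(\gamma)\gamma$ embeds $\Gamma$ into $SO(3)$. If $\Gamma^+$ were a Klein four-group, the image would have order eight and exactly three involutions, whereas a subgroup of $SO(3)$ of order eight is cyclic or dihedral. So $\Gamma$ is cyclic of order four and acts faithfully on two complex eigenlines. Proposition \ref{prop-wedge} now gives $\rho(\Gamma) \geq 7/4$.
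\end{proof}

\section{Proof of the main theorems}\label{sec-proof}
We return to a pair $(G,K)$ and abbreviate $\rho = \rho(G,K)$ and $\Gamma = \bar N$. As in Proposition \ref{prop-translation}, we regard $f$ as a homogeneous system of invariants of the small group $\Gamma$ on $V = \bar\lies\otimes\C$. Since every $f_i$ lies in $I_\Gamma$, Lemma \ref{lem-lambda}(1) gives
\begin{align}\label{eq-comparison}
\rho = \lambda(f)/|\Gamma| \geq \rho(\Gamma).
\end{align}
Suppose for the moment that $\Gamma$ is trivial. If the $f_i$ generate the maximal ideal of the origin, then $\rho = 1$. If they do not, they lie in an ideal generated by $m-1$ linear forms and the square of another one, and $\rho \geq 2$ by Lemma \ref{lem-lambda}. Hence
\begin{align}\label{eq-trivial}
\rho = 1 \quad\text{or}\quad \rho \geq 2 \qquad\text{if $\Gamma$ is trivial.}
\end{align}

\begin{proof}[Proof of Theorem \ref{thm-main}]
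By assumption $\rho > 1$. If $\Gamma$ is trivial, then $\rho \geq 2$ by \eqref{eq-trivial}. Otherwise $\rho \geq 3/2$ by \eqref{eq-comparison} and Corollary \ref{cor-gap}. This proves the first bound.

For the second, suppose first that $\rho \geq 2$. At a generic point $y$ we have $z(y) \leq h(y) \leq h(0)/2$ by Proposition \ref{prop-translation}. Lemma \ref{lem-family}(2) then gives
\begin{align*}
2z(0) \leq h(0) + h(y) \leq \tfrac32 h(0),
\end{align*}
that is, $\varepsilon(G,K) \leq 3/4$.

Now suppose that $1 < \rho < 2$. Then $\Gamma$ is nontrivial by \eqref{eq-trivial}, and Corollary \ref{cor-gap} provides a point $y$ whose stabilizer is a rotation group, of order $k \geq 2$ say. In Proposition \ref{prop-localization} every orbit contributes at least $1$ to a sum which is smaller than $2$. So the common zeros of $f-f(y)$ form the single orbit $\Gamma y$, and $\lambda_y(f-f(y)) < 2k$. The polynomials $g_i(v) = f_i(y+v) - f_i(y)$ therefore fall under case (2) of Proposition \ref{prop-rotation}.

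The map $H(\cK) \to H(\cK(y))$ is linear over $\C[V\times V]$, and its target has finite length. Its image and its target are thus the direct sums of their localizations at the points $(\gamma y, y)$. The action of $\Gamma$ on the first factor identifies all these localizations with the one at $(y,y)$, which after a translation is the one computed in Proposition \ref{prop-rotation}. It follows that
\begin{align*}
z(y) = \frac{k}{2k-1}\,h(y) \leq \tfrac23 h(y).
\end{align*}
By Lemma \ref{lem-family}(2) we obtain $2z(0) \leq h(0) + \frac13h(y) \leq \frac43h(0)$. So in this case we even have $\varepsilon(G,K) \leq 2/3$.

Examples \ref{ex-sp} and \ref{ex-su} show that both bounds are attained.
\end{proof}

\begin{remark}
The argument also shows that $\rho = 1$ holds exactly if $\Gamma$ is trivial and the $f_i$ generate $\C[V]$. In other words, $N$ has to be a reflection group and $\R[\lieg]^G \to \R[\lies]^N$ has to be surjective. This is the criterion of Carlson and Fok \cite{cf}.
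\end{remark}

\begin{proof}[Proof of Theorem \ref{thm-structure}]
(1) Let $\rho = 3/2$. Then $\Gamma$ is nontrivial by \eqref{eq-trivial}, so $\rho(\Gamma) = 3/2$ by \eqref{eq-comparison} and Corollary \ref{cor-gap}. By Proposition \ref{prop-equality}, $\Gamma$ is generated by a half-turn. Since $\lambda(f) = 3$, Proposition \ref{prop-rotation} with $k = 2$ shows that the $f_i$ span $\n/\n^2$. Being homogeneous, they generate $\C[V]^\Gamma = \C[\lies]^N$. Conversely, the two conditions give $\lambda(f) = 3$ by the same proposition, and hence $\rho = 3/2$.

(2) Let $1 < \rho < 2$. By \eqref{eq-trivial}, \eqref{eq-comparison} and Corollary \ref{cor-gap}, $\Gamma$ is nontrivial and its minimal nontrivial stabilizers are rotation groups. The representation of $\Gamma$ is defined over $\mathbb{Q}$. So the order $k$ of such a stabilizer satisfies $\cos(2\pi/k) \in \mathbb{Q}$, which means that $k \in \{2,3,4,6\}$.

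To see that $G/K$ is not formal, we show that formality forces $\rho$ to be an integer. If $G/K$ is formal, then by Section \ref{sub-cartan} and the graded Nakayama lemma, $m$ of the $f_i$, say $f_1, \ldots, f_m$, generate the same ideal of $\C[\lies]^{W(K)}$ as all of them. This ring is free over $\C[V]$, so the same holds in $\C[V]$. By Lemma \ref{lem-lambda}(2), $\lambda(f)$ is the colength of $(f_1, \ldots, f_m)$, which is the rank of $\C[V]$ as a module over $\C[f_1, \ldots, f_m]$. Hence $\rho = \lambda(f)/|\Gamma|$ is the degree of the field extension $\C(f_1, \ldots, f_m) \subseteq \C(V)^\Gamma$.

Finally, let $W$ be a Weyl group of rank at least two, acting on its maximal torus $S$. The powers of the weights of $S$ span $\R[\lies]$. Averaging shows that the power sums over $W^+$-orbits of weights span $\R[\lies]^{W^+}$. Choose finitely many such orbits $O_1, \ldots, O_l$ whose power sums generate this algebra and whose elements generate the character lattice. They define an embedding of $K = S$ into
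\begin{align*}
G = U(|O_1|)\times\ldots\times U(|O_l|),
\end{align*}
for which the restriction map has image $\R[\lies]^{W^+}$. Permutation matrices show that $W^+ \subseteq N$. The reverse inclusion holds because $N$ fixes all invariants of $W^+$. So $N = W^+$ is small, the $f_i$ generate $I_{W^+}$, and $\rho(G,K) = 2-2/|W|$ by Example \ref{ex-alternating}.
\end{proof}

\end{document}
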